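\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Descartes' rule of signs and matrix polynomials]{Descartes' rule of signs and\\ positive eigenvalues of matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

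\begin{abstract}
We count the positive eigenvalues of $n\times n$ Hermitian matrix polynomials of degree $m$ whose nonzero coefficients are definite. Cameron and Psarrakos conjectured that there are at most $n\alpha$ of them, where $\alpha$ is the number of sign alternations among the coefficients. We disprove this for all $n\geq 2$ and $\alpha\geq 2$ and find the true order of growth. For fixed $\alpha\geq 2$, the maximum has order $nm$ when $n\geq 3$ and order $m/\log m$ when $n=2$. The conjectured bound does hold for clusters: the positive eigenvalues lie in $n\alpha$ intervals whose logarithmic length depends only on $\alpha$.
\end{abstract}

\maketitle

Let $P(\lambda)=A_0+A_1\lambda+\dots+A_m\lambda^m$, where each $A_k$ is an $n\times n$ Hermitian matrix that is positive definite, negative definite or zero, and $A_m\neq 0$. We call such a matrix polynomial \emph{signed}. Its \emph{eigenvalues} are the $nm$ roots of $\det P(\lambda)$, counted with multiplicity, and its \emph{alternations} are the changes of sign in the list of its nonzero coefficients. Real eigenvalues of Hermitian matrix polynomials have a long history in linear algebra and operator theory, for which we refer to \cite{GLR, Markus, NN}.

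We write $Z(n,m,\alpha)$ for the largest number of positive eigenvalues of a signed matrix polynomial of size $n$ and degree $m$ with $\alpha$ alternations. Descartes' rule of signs gives $Z(1,m,\alpha)=\alpha$, and it applies to each of the scalar polynomials $\xi^*P(\lambda)\xi$ with $\xi\in\C^n\setminus\{0\}$. Cameron and Psarrakos \cite{CP} conjectured the matrix version
\begin{equation}\label{eq:conj}
Z(n,m,\alpha)\ \leq\ n\alpha .
\end{equation}
They proved the bound $n\alpha$ for polynomials that are hyperbolic, diagonalizable by congruence, or of degree at most three, and left the general case open. We know of no earlier counterexample.

Our first result says that from size three onward, the signs of the coefficients save at most a constant factor over the trivial bound, even if they alternate only twice.

\begin{mainthm}\label{main:three}
There is an absolute constant $c>0$ such that, for all $n\geq 3$ and $2\leq\alpha\leq m$,
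\[ c\,nm\ \leq\ Z(n,m,\alpha)\ \leq\ nm. \]
\end{mainthm}

This is proved in Theorem~\ref{thm:three} and Corollary~\ref{cor:three}. The main step is to build a $3\times 3$ Laurent series with definite coefficients and two alternations whose determinant vanishes identically. No such series of size two exists, and there the answer is different.

\begin{mainthm}\label{main:two}
There are an absolute constant $c>0$ and constants $C_\alpha$ such that, for all $2\leq\alpha\leq m$,
\[ c\,\frac{m}{\log m}\ \leq\ Z(2,m,\alpha)\ \leq\ C_\alpha\,\frac{m}{\log m}. \]
\end{mainthm}

The two inequalities are Theorems~\ref{thm:twoLower} and~\ref{thm:twoUpper}. In both main theorems the lower bounds come from real symmetric polynomials and count distinct eigenvalues. Together with Corollary~\ref{cor:one}, they show that \eqref{eq:conj} holds for all $m$ exactly when $n=1$ or $\alpha\leq 1$. A counterexample of size two and degree eight, which can be checked by hand, is given in Example~\ref{ex:eight}.

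The number $n\alpha$ still has a meaning. By our last result, a consequence of Theorem~\ref{thm:cluster}, it bounds the number of clusters of positive eigenvalues.

\begin{mainthm}\label{main:cluster}
The positive eigenvalues of a signed matrix polynomial of size $n$ with $\alpha\geq1$ alternations lie in a union of $n\alpha$ intervals of the form $[x/\kappa,\kappa x]$, where $\kappa=\cot^2\left(\frac{\pi}{4\alpha}\right)$.
\end{mainthm}

The closest results of this kind are the matrix versions of Pellet's theorem \cite{BNS, Melman} and the bounds by tropical roots \cite{AGS}. These apply to all eigenvalues of general matrix polynomials, but involve the norms or condition numbers of the coefficients. The constant $\kappa<2\alpha^2$ is independent of the coefficients, the size and the degree.

We construct the examples of size at least three in Section~\ref{sec:three} and those of size two in Section~\ref{sec:twoLower}. Section~\ref{sec:cluster} locates the clusters of eigenvalues, and Section~\ref{sec:twoUpper} uses this to prove the upper bound for size two. Some remaining problems are collected in Section~\ref{sec:questions}.

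\section{Laurent series with definite coefficients}\label{sec:three}

Throughout, $\|\cdot\|$ is the operator norm and $f_k$ is the coefficient of $\lambda^k$ in a scalar or matrix Laurent series $f$. We start with a small counterexample to \eqref{eq:conj}.

\begin{example}\label{ex:eight}
The matrix polynomial
\[
P(\lambda)=
\begin{pmatrix}22&-8\\-8&3\end{pmatrix}
+\begin{pmatrix}112&-32\\-32&16\end{pmatrix}\lambda^3
-\begin{pmatrix}12&0\\0&38\end{pmatrix}\lambda^4
+\begin{pmatrix}112&32\\32&16\end{pmatrix}\lambda^5
+\begin{pmatrix}22&8\\8&3\end{pmatrix}\lambda^8
\]
is signed with two alternations, since the five displayed matrices are positive definite. The diagonal entries $p,q$ and the off-diagonal entry $v$ of $e^{-4s}P(e^s)$ are
\[
p=256+464s^2+O(s^4),\quad q=64s^2+\tfrac{196}{3}s^4+O(s^6),\quad v=128s+\tfrac{544}{3}s^3+O(s^5).
\]
Both $pq$ and $v^2$ equal $16384s^2+\frac{139264}{3}s^4+O(s^6)$. Hence $\lambda=1$ is an eigenvalue of multiplicity at least six, while $n\alpha=4$.
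\end{example}

To obtain many eigenvalues, we truncate infinite series.

\begin{Def}
A Laurent series $M(\lambda)=\sum_{k\in\Z}M_k\lambda^k$ with real symmetric coefficients is \emph{admissible} if $M_0$ is negative definite and $M_k$ is positive definite for all $k\neq0$. For $m\geq2$ and $K=\lfloor m/2\rfloor$, its \emph{truncation of degree $m$} is $\lambda^K\sum_{k=-K}^{m-K}M_k\lambda^k$. This is a signed matrix polynomial with two alternations.
\end{Def}

\begin{thm}\label{thm:three}
There are constants $c>0$ and $m_0$ such that, for every $m\geq m_0$, some admissible series of size three has a truncation of degree $m$ whose determinant changes sign at least $cm$ times on $(0,\infty)$.
\end{thm}

The constructions depend on a parameter $0<\tau\leq 1/10$, and the sign changes will occur in the interval $J=[e^{\tau/2},e^{\tau}]$. We first record two elementary estimates.

\begin{lem}\label{lem:truncate}
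Let $M$ be an admissible series of size at most three with $\|M_k\|\leq He^{-2\tau|k|}$ for all $k$, where $H\geq1$. Suppose that the values of $\det M$ at points $\lambda_0<\dots<\lambda_N$ of $J$ alternate in sign and have modulus at least $\epsilon$. If
\[ 81H^3\tau^{-3}e^{-\tau\lfloor m/2\rfloor}<\epsilon, \]
then the determinant of the truncation of degree $m$ changes sign at least $N$ times on $J$.
\end{lem}
\begin{proof}
For $\lambda\in J$ we have $\|M_k\lambda^k\|\leq He^{-\tau|k|}$. Thus $M(\lambda)$ and all of its partial sums have norm at most $3H/\tau$, and the terms with $|k|>K$ contribute at most $(3H/\tau)e^{-\tau K}$. Matrices of size $n$ satisfy $|\det X-\det Y|\leq n\max(\|X\|,\|Y\|)^{n-1}\|X-Y\|$. Dropping the terms outside $-K\leq k\leq m-K$ therefore changes each $\det M(\lambda_j)$ by less than $\epsilon$.
\end{proof}

\begin{lem}\label{lem:nodes}
Let $t_0<t_1<\dots<t_{2N}$ divide an interval of length $\ell$ into $2N$ equal parts, and let $w(t)=\prod_{j=1}^N(t_{2j-1}-t)$. Then $(-1)^jw(t_{2j})\geq \bigl(\frac{\ell}{4e}\bigr)^N$ for $0\leq j\leq N$.
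\end{lem}
\begin{proof}
Exactly $j$ factors of $w(t_{2j})$ are negative. Its modulus is at least $\bigl(\frac{\ell}{2N}\bigr)^Nj!\,(N-j)!$, and $j!\,(N-j)!\geq 2^{-N}N!\geq \bigl(\frac{N}{2e}\bigr)^N$.
\end{proof}

For $0<\theta<1$, the series $K_\theta(\lambda)=\sum_{k\in\Z}\theta^{|k|}\lambda^k$ converges on $\theta<|\lambda|<1/\theta$. Put $\theta_j=(1-j\tau)/(1+j\tau)$ for $j=1,2$, so that
\begin{equation}\label{eq:theta}
e^{-5\tau}\leq\theta_2<\theta_1\leq e^{-2\tau}.
\end{equation}
Our basic building block is the series
\[
S(\lambda)=\rho(\lambda)\begin{pmatrix}\lambda+2+\lambda^{-1}&\lambda-\lambda^{-1}\\ \lambda-\lambda^{-1}&\lambda-2+\lambda^{-1}\end{pmatrix},
\quad\text{ where }\quad
\rho=\sum_{j=1}^2\frac{1-j^2\tau^2}{4}K_{\theta_j}.
\]
Its determinant is zero, and only one entry of one coefficient keeps it from being admissible. Let $E=\diag(1,0)$ and let $S^{22}(\lambda)$ be the lower right entry of $S(\lambda)$.

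\begin{prop}\label{prop:S}
Let $y\in\R$.
\begin{enumerate}
\item If $k\neq0$ and $|y|<\theta_2^{|k|}/5$, then $S_k+yE$ is positive definite.
\item If $y\leq-2$, then $S_0+yE$ is negative definite.
\item For $\lambda\in J$, we have $\det(S(\lambda)+yE)=yS^{22}(\lambda)$ and $S^{22}(\lambda)\geq\tau^2/16$.
\end{enumerate}
Moreover, $\|S_k\|\leq3e^{-2\tau|k|}$ for all $k$.
\end{prop}
\begin{proof}
We have $(1-j^2\tau^2)/4=\theta_j/(1+\theta_j)^2$ and $j\tau=(1-\theta_j)/(1+\theta_j)$. Multiplying out gives $S_0=\diag(2-3\tau,\,5\tau^2-3\tau)$ and, for $k\neq0$,
\[
S_k=\theta_1^{|k|}u_1u_1^T+\theta_2^{|k|}u_2u_2^T,\quad\text{ where }\quad u_j=(1,\ j\tau\sgn k)^T.
\]
This proves (2) and the bound on the norms. The vectors $u_1,u_2$ are independent and $2u_1-u_2=(1,0)^T$. So $S_k$ is positive definite, and the Cauchy--Schwarz inequality gives $E\preceq5(u_1u_1^T+u_2u_2^T)\preceq5\theta_2^{-|k|}S_k$, which proves (1). Finally, (3) follows from $\det S=0$, from $\rho\geq1/4$ on $J$, and from $e^s-2+e^{-s}\geq s^2$.
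\end{proof}

The third row and column will repair $S_0$ without changing the determinant. This is possible because taking a Schur complement does not commute with taking coefficients.

\begin{lem}\label{lem:border}
There are a real Laurent polynomial $g$ and a number $3/5\leq\vartheta<1$ such that, with $q=\frac12K_\vartheta-1$, the numbers
\[ d_k=(qg^2)_k-\frac{(qg)_k^2}{q_k} \]
satisfy $d_0\leq-3$ and $|d_k|\leq\vartheta^{|k|}/6$ for all $k\neq0$.
\end{lem}
\begin{proof}
Take $g=\frac15\sum_{j=1}^{40}(-1)^j(\lambda^{4^j}+\lambda^{-4^j})$. Then $g(1)=0$, $g_0=0$ and $(g^2)_0=16/5$. Expansions in base $4$ with digits $-1,0,1,2$ are unique, so a nonzero integer is a sum of two numbers $\pm4^j$ in at most one way, up to order. Hence $|(g^2)_k|\leq2/25$ and $g_k^2\leq1/25$ for $k\neq0$.

If $f$ is a Laurent polynomial with $f(1)=0$, then
\[
|(K_\vartheta f)_k|=\Bigl|\sum_jf_j\bigl(\vartheta^{|k-j|}-\vartheta^{|k|}\bigr)\Bigr|\leq\vartheta^{|k|}\sum_j|f_j|\bigl(\vartheta^{-|j|}-1\bigr).
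\]
It follows that $\vartheta^{-|k|}(qf)_k\to-f_k$ as $\vartheta\to1$, uniformly in $k$. We apply this to $f=g$ and $f=g^2$. Since $q_0=-1/2$ and $q_k=\vartheta^{|k|}/2$ for $k\neq0$, we find that $d_0\to-16/5$ and that $\vartheta^{-|k|}d_k\to-(g^2)_k-2g_k^2$ uniformly in $k\neq0$. The last limit has modulus at most $4/25<1/6$, so any $\vartheta$ close enough to $1$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix $g$, $\vartheta$ and $q$ as in Lemma~\ref{lem:border}, and then fix $\tau$ so small that $\theta_2\geq\vartheta$. Given $N\geq1$, let $w$ be the polynomial of Lemma~\ref{lem:nodes} for the interval $J\subset(1,2)$, and put $\psi=\frac1{100}(\theta_2/3)^Nw$. The coefficients of $w$ have modulus at most $3^N$, so $|\psi_k|\leq\theta_2^{|k|}/100$ for all $k$. With $e_1=(1,0)^T$, define
\begin{equation}\label{eq:M}
M=\begin{pmatrix}S+(\psi+qg^2)E&qg\,e_1\\ qg\,e_1^T&q\end{pmatrix}.
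\end{equation}
The lower right entry of $M_k$ is $q_k$, which is negative for $k=0$ and positive otherwise. Its Schur complement in $M_k$ is $S_k+(\psi_k+d_k)E$. As $\frac1{100}+\frac16<\frac15$ and $\frac1{100}-3<-2$, Proposition~\ref{prop:S} shows that $M$ is admissible. The series $q$, $qg$ and $qg^2$ have coefficients $O(\vartheta^{|k|})$, so $\|M_k\|\leq He^{-2\tau|k|}$ with $H$ independent of $N$.

For $\lambda\in J$ we have $q(\lambda)\geq q(1)\geq1$, and the Schur complement of $q(\lambda)$ in $M(\lambda)$ is $S(\lambda)+\psi(\lambda)E$. Therefore $\det M=q\,\psi\,S^{22}$ on $J$. By Lemma~\ref{lem:nodes}, this function alternates in sign at $N+1$ points of $J$, with modulus at least $e^{-CN}$ for a constant $C$ independent of $N$. For a small constant $c>0$ and all large $m$, Lemma~\ref{lem:truncate} now applies with $N=\lceil cm\rceil$.
\end{proof}

\begin{cor}\label{cor:three}
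There is an absolute constant $c>0$ such that, for all $n\geq3$ and $2\leq\alpha\leq m$, some real symmetric signed polynomial of size $n$ and degree $m$ with $\alpha$ alternations has at least $c\,nm$ distinct positive eigenvalues.
\end{cor}
\begin{proof}
First suppose that $\alpha\leq m/2$ and $m\geq2m_0$. Take the polynomial of degree $m'=m-\alpha+2\geq m/2$ from Theorem~\ref{thm:three} and add $\epsilon\sum_{j=1}^{\alpha-2}(-1)^j\lambda^{m'+j}I$. For small $\epsilon>0$, the result $P$ has degree $m$ and $\alpha$ alternations, and the sign changes of the determinant persist. Now form the direct sum of $\lfloor n/3\rfloor$ polynomials $P(\gamma_j\lambda)$, with generic $\gamma_j>0$, and of $n-3\lfloor n/3\rfloor$ copies of the upper left entry of $P$.

In the remaining cases, $\alpha/m$ is bounded below by a positive absolute constant. Let $f(\lambda)$ be $\prod_{j=1}^\alpha(\lambda-j)+\epsilon\lambda^m$ with $\epsilon>0$ small. It has $\alpha$ alternations and $\alpha$ distinct positive roots. The diagonal matrix with entries $f(\gamma_j\lambda)$, for generic $\gamma_j>0$, has $n\alpha$ distinct positive eigenvalues.
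\end{proof}

\section{A lower bound for size two}\label{sec:twoLower}

Without a third row, a single scalar series must both repair $S_0$ and supply the oscillation. We can arrange this if the annulus of convergence shrinks at the rate $1/\log N$.

\begin{thm}\label{thm:twoLower}
There is an absolute constant $c>0$ such that, for all $2\leq\alpha\leq m$, some real symmetric signed polynomial of size two and degree $m$ with $\alpha$ alternations has at least $c\,m/\log m$ distinct positive eigenvalues.
\end{thm}

\begin{lem}\label{lem:filter}
Let $N\geq3$ and $\tau=1/(1000\log N)$. There are a real Laurent series $G$ and points $\lambda_0<\dots<\lambda_N$ in $J$ such that
\[
|(1-G)_k|\leq\tfrac1{25}e^{-5\tau|k|}\ \text{ for all }k
\quad\text{ and }\quad
(-1)^jG(\lambda_j)\geq1000^{-N}\ \text{ for all }j.
\]
\end{lem}
\begin{proof}
Put $\delta=5\tau$. On the strip $|\Re z|<\delta$, consider
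\[ h(z)=\sum_{j\in\Z}\sec\Bigl(\frac{\pi(z+2\pi ij)}{2\delta}\Bigr). \]
For $|u|<\pi/2$ we have $\Re\cos(u+iv)>0$, and $|\sec(u+iv)|\leq1/|\sinh v|\leq3e^{-|v|}$ when $|v|\geq1$. Thus $h$ is holomorphic with positive real part. It is also $2\pi i$-periodic and real on the real axis. If $\delta\leq|y|\leq\pi$, then $|y+2\pi j|\geq|y|+2\pi(|j|-1)$ for $j\neq0$, and summing over $j$ gives
\begin{equation}\label{eq:hDecay}
|h(x+iy)|\leq10e^{-|y|/\delta}.
\end{equation}
On the real axis, the terms with $j\neq0$ contribute less than $10^{-3}$. Since $\sec(\pi/20)<1.013$ and $\sec(\pi/10)>1.051$, we get $h(\tau/2)<1.02$ and $h(\tau)>1.05$.

Let $t_0<\dots<t_{2N}$ divide $[1.02,1.05]$ into equal parts and define
\[ G(e^z)=\prod_{j=1}^N\frac{t_{2j-1}-h(z)}{t_{2j-1}+h(z)}. \]
This function is holomorphic on $e^{-\delta}<|\lambda|<e^\delta$ and has real Laurent coefficients. Let $\lambda_j$ be the first point of $J$ at which $h(\log\lambda)=t_{2j}$. These points increase with $j$, and Lemma~\ref{lem:nodes} gives $(-1)^jG(\lambda_j)\geq\bigl(\frac{0.03}{4e\cdot2.1}\bigr)^N\geq1000^{-N}$.

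Every factor of $G$ has modulus at most $1$ and differs from $1$ by at most $2|h|$. Hence $|1-G|\leq\min(2,2N|h|)$. We use the first bound for $|y|\leq\delta\log N$ and the second, together with \eqref{eq:hDecay}, for the other values of $y$. For $|x|<\delta$ this yields
\[
\frac1{2\pi}\int_{-\pi}^{\pi}|1-G(e^{x+iy})|\,dy\ \leq\ \frac{4\delta\log N+40\delta}{2\pi}\ \leq\ 8\delta\log N\ =\ \frac1{25}.
\]
Cauchy's formula with $x\to\pm\delta$ gives the bound on the coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twoLower}]
Take $\tau$ and $G$ from Lemma~\ref{lem:filter} and put $M=S-3GE$. We have $-3G_0<-2$, and $|3G_k|<\theta_2^{|k|}/5$ for $k\neq0$ by \eqref{eq:theta}. By Proposition~\ref{prop:S}, the series $M$ is admissible, $\|M_k\|\leq7e^{-2\tau|k|}$, and $\det M=-3GS^{22}$ alternates in sign at $\lambda_0,\dots,\lambda_N$ with modulus at least $1000^{-N}\tau^2/16$. Lemma~\ref{lem:truncate} applies as soon as $m\geq CN\log N$, for an absolute constant $C$. This proves the theorem for $\alpha=2$ and large $m$. The other cases follow as in Corollary~\ref{cor:three}, by adding small terms of alternating signs or by using a diagonal polynomial.
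\end{proof}

\section{Clusters of positive eigenvalues}\label{sec:cluster}

From now on, $P$ is a signed matrix polynomial with $\alpha\geq1$ alternations. After replacing $P$ by $-P$ if necessary, we can choose $0<\beta_1<\dots<\beta_\alpha$ in $\frac12+\Z$ so that
\begin{equation}\label{eq:signs}
A_k=\sigma_kB_k,\quad\text{ where }\quad B_k\succeq0\quad\text{ and }\quad\sigma_k=\prod_{b=1}^\alpha\sgn(k-\beta_b).
\end{equation}
For $1\leq b\leq\alpha$ and $\lambda>0$, the matrices
\[ L_b(\lambda)=\sum_{k<\beta_b}B_k\lambda^k\quad\text{ and }\quad H_b(\lambda)=\sum_{k>\beta_b}B_k\lambda^k \]
are positive definite. Let $0<t_{b,1}(\lambda)\leq\dots\leq t_{b,n}(\lambda)$ be the eigenvalues of $L_b(\lambda)^{-1}H_b(\lambda)$.

\begin{lem}\label{lem:monotone}
Each function $t_{b,j}$ takes the value $1$ at exactly one point $x_{b,j}>0$. For every $\lambda>0$, the ratio $\lambda/x_{b,j}$ lies between $1$ and $t_{b,j}(\lambda)$.
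\end{lem}
\begin{proof}
For $\xi\neq0$, the function $\lambda^{-\beta_b-1/2}\xi^*H_b(\lambda)\xi$ is nondecreasing and $\lambda^{-\beta_b+1/2}\xi^*L_b(\lambda)\xi$ is nonincreasing. By the Courant--Fischer theorem, the positive continuous function $t_{b,j}(\lambda)/\lambda$ is nondecreasing. Both statements follow.
\end{proof}

The points $x_{b,1},\dots,x_{b,n}$ are the positive eigenvalues of $H_b-L_b$, the polynomial that keeps only the $b$th alternation of $P$. They are the centers of the clusters.

\begin{thm}\label{thm:cluster}
Let $\kappa=\cot^2\left(\frac{\pi}{4\alpha}\right)$. Every positive eigenvalue of $P$ belongs to $[x_{b,j}/\kappa,\,\kappa x_{b,j}]$ for some $1\leq b\leq\alpha$ and $1\leq j\leq n$.
\end{thm}
\begin{proof}
Fix a positive eigenvalue $\lambda$. We use the construction behind Naimark's dilation theorem. Define $T:\C^n\to(\C^n)^{m+1}$ by $T\xi=(\lambda^{k/2}B_k^{1/2}\xi)_{k}$, and let $R_b$ be the unitary map that multiplies the $k$th component by $\sgn(k-\beta_b)$. Then, at $\lambda$,
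\[
T^*T=H_b+L_b,\qquad T^*R_bT=H_b-L_b,\qquad T^*R_1\cdots R_\alpha T=P.
\]
In particular $T$ is injective. Let $U$ be its image and $\Pi$ the orthogonal projection onto $U$. For a unit vector $y$, the angle $a(y)=\arccos\|\Pi y\|$ is the spherical distance from $y$ to the unit sphere of $U$. Let $\phi_b$ be the maximum of $a(R_bu)$ over unit vectors $u\in U$. Since $R_b$ is an isometry, the triangle inequality gives $a(R_by)\leq a(y)+\phi_b$ for every unit vector $y$.

As $P(\lambda)$ is singular, there is a unit vector $u\in U$ with $R_1\cdots R_\alpha u$ orthogonal to $U$. Hence $\phi_1+\dots+\phi_\alpha\geq\pi/2$, and $\phi_b\geq\frac{\pi}{2\alpha}$ for some $b$. Now $\cos\phi_b$ is the least modulus of an eigenvalue of the Hermitian operator $\Pi R_b|_U$. This operator is similar to $(H_b+L_b)^{-1}(H_b-L_b)$, whose eigenvalues are $(t_{b,j}-1)/(t_{b,j}+1)$. So for some $j$,
\[ \frac{|t_{b,j}(\lambda)-1|}{t_{b,j}(\lambda)+1}\leq\cos\frac{\pi}{2\alpha}, \]
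which says that $1/\kappa\leq t_{b,j}(\lambda)\leq\kappa$. Lemma~\ref{lem:monotone} finishes the proof.
\end{proof}

\begin{remark}
In particular, a sequence of positive eigenvalues of $P$ with consecutive ratios greater than $\kappa^2$ has at most $n\alpha$ terms. Diagonal polynomials with widely separated roots show that the number $n\alpha$ cannot be lowered.
\end{remark}

\begin{cor}\label{cor:one}
For $\alpha\leq1$ and $m\geq\alpha$, we have $Z(n,m,\alpha)=n\alpha$.
\end{cor}
\begin{proof}
With no alternations, $P(\lambda)$ is definite for all $\lambda>0$. With one, $P=H_1-L_1$ and $\lambda^{-\beta_1}P(\lambda)$ has a positive definite derivative. Taking the Schur complement onto the kernel then shows that the multiplicity of a positive eigenvalue $\lambda$ equals $\dim\ker P(\lambda)$. This is the number of $j$ with $x_{1,j}=\lambda$, so the multiplicities add up to $n$.
\end{proof}

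\section{An upper bound for size two}\label{sec:twoUpper}

We now show that the logarithm in Theorem~\ref{thm:twoLower} is necessary.

\begin{thm}\label{thm:twoUpper}
For every $\alpha\geq1$ there is a constant $C_\alpha$ such that a signed matrix polynomial of size two and degree $m\geq2$ with $\alpha$ alternations has at most $C_\alpha\,m/\log m$ positive eigenvalues.
\end{thm}

The plan is to find, near every positive number, a complex point at which the determinant is not too small, and then to apply Jensen's formula. This scheme is familiar from the study of polynomials with restricted coefficients, as in \cite{BEK}. The work lies in finding the points.

We keep the notation \eqref{eq:signs}. In this section, constants in $O(\cdot)$ depend only on $\alpha$. On complex $2\times2$ matrices, the symmetric bilinear form $\langle X,Y\rangle=\frac12(\tr X\tr Y-\tr XY)$ satisfies $\langle X,X\rangle=\det X$, and $\langle X,Y\rangle\geq0$ whenever $X,Y\succeq0$. For $z\in\C$ and $s\in\R$, put
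\[
Q(z)=P(e^z),\qquad F(z)=\det Q(z),\qquad \Phi(s)=\log\sum_{j,k}\langle B_j,B_k\rangle e^{(j+k)s}.
\]
The function $\Phi$ is convex, $0\leq\Phi'\leq2m$, and $|F(z)|\leq e^{\Phi(\Re z)}$. We define the \emph{deficiency} at $z$ and the \emph{weights} at $s$ by
\[
d(z)=\Phi(\Re z)-\log|F(z)|\quad\text{ and }\quad\mu_{jk}(s)=\langle B_j,B_k\rangle e^{(j+k)s-\Phi(s)}.
\]
The weights are nonnegative and sum to $1$.

We need two lemmas. The first is a finite-difference form of Laguerre's proof of Descartes' rule. The second is special to size two.

\begin{lem}\label{lem:scalar}
Let $f(x)=\sum_{k=0}^ma_ke^{kx}$ with $\sigma_ka_k\geq0$ for all $k$. For $x\in\R$ and $0<h\leq1$,
\[ \max_{0\leq j\leq\alpha}|f(x+jh)|\ \geq\ (h/8)^\alpha\sum_k|a_k|e^{kx}. \]
\end{lem}
\begin{proof}
Apply to $f$ the $\alpha$ operators $f(x)\mapsto e^{-\beta_bh}f(x+h)-f(x)$. At $x$, the modulus of the result is at most $2^\alpha$ times the left side. On the other hand, $a_k$ is multiplied by $\prod_b(e^{(k-\beta_b)h}-1)$. This number has sign $\sigma_k$ and modulus at least $(1-e^{-h/2})^\alpha\geq(h/4)^\alpha$.
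\end{proof}

\begin{lem}\label{lem:lorentz}
Let $X$ be a complex $2\times2$ matrix with trace $t$, and let $Y=(\bar tX-tX^*)/2i$. Then $|\det X|-\langle X,X^*\rangle\geq0$ and
\[ \|Y\|^2\leq\tfrac12|t|^2\bigl(|\det X|-\langle X,X^*\rangle\bigr). \]
\end{lem}
\begin{proof}
The matrix $Y$ is Hermitian with trace zero, so $\|Y\|^2=-\det Y$. Expanding $\langle Y,Y\rangle$ gives $-\det Y=\frac12\Re(\bar t^{\,2}\det X)-\frac12|t|^2\langle X,X^*\rangle$. This proves the second inequality. The first follows when $t\neq0$, and then for all $X$ by continuity.
\end{proof}

The next proposition says that if $F$ is very small near a real point, then nearby coefficients of opposite signs must carry a noticeable share of the weight.

\begin{prop}\label{prop:key}
There is a constant $\gamma\geq1$, depending only on $\alpha$, with the following property. Let $\nu$ be an even probability density supported on $[-r,r]$, with $\nu\geq1/7$ on $[-1/m,1/m]$, such that $\omega(k)=\int e^{iky}\nu(y)\,dy\geq0$ for all $k\in\Z$. Then for every $s\in\R$,
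\[
e^{-\Phi(s)}\max_{\substack{s\leq x\leq s+1/m\\ |y|\leq r}}|F(x+iy)|\ +\ \sum_{\sigma_j\neq\sigma_k}\omega(j-k)\mu_{jk}(s)\ \geq\ m^{-\gamma}.
\]
\end{prop}
\begin{proof}
Call the left side $\eta$, and assume $\eta\leq1$. A translation of $z$ and a congruence of all coefficients preserve $\eta$, so we may suppose that $s=0$ and $\sum_kB_k=I$. Then $\Phi(0)=0$ and $\sum_k\|B_k\|\leq\sum_k\tr B_k=2$. The function $t(z)=\tr Q(z)$ satisfies $|t|\leq6$ and $|t'|\leq6m$ on the strip $0\leq\Re z\leq1/m$.

We first show that $V=tQ'-t'Q$ is small on $[0,1/m]$. Fix $x$ in this interval and apply Lemma~\ref{lem:lorentz} to $X=Q(x+iy)$, for which $X^*=Q(x-iy)$. We have
\[
\int\langle X,X^*\rangle\,\nu(y)\,dy=\sum_{j,k}\sigma_j\sigma_k\,\omega(j-k)\,\mu_{jk}(0)e^{(j+k)x}\geq-e^2\eta,
\]
and $\int|\det X|\,\nu(y)\,dy\leq\eta$. Hence $\int\|Y\|^2\nu(y)\,dy=O(\eta)$, where
\[ Y=\sum_{j,k}(\tr A_j)\,A_k\,e^{(j+k)x}\sin\bigl((k-j)y\bigr). \]
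The derivative of $Y$ at $y=0$ is $V(x)$. Since $\sum_{j,k}|\tr A_j|\,\|A_k\|e^{(j+k)x}\leq4e^2<30$, we have $\|V(x)\|\leq30m$ and $\|Y-yV(x)\|\leq15m^2y^2$. Thus $\|Y\|\geq|y|\,\|V(x)\|/2$ for $|y|\leq\|V(x)\|/(30m^2)$, and $\nu\geq1/7$ on this range. Integrating over it gives
\begin{equation}\label{eq:V}
\|V(x)\|^5=O(m^6\eta)\quad\text{ for }0\leq x\leq1/m.
\end{equation}

Next we find a scalar compression of $Q$ that is small on an interval. Put $\zeta=(16\alpha m)^{-\alpha}$. Lemma~\ref{lem:scalar}, applied to $t$ with $h=1/(2\alpha m)$, gives a point $x_0\in[0,\frac1{2m}]$ with $|t(x_0)|\geq\zeta$. Then $|t|\geq\zeta/2$ on the interval $I_0=[x_0,\,x_0+\frac{\zeta}{12m}]\subset[0,\frac1m]$. The Hermitian matrix $Q(x_0)/t(x_0)$ has trace $1$ and determinant of modulus at most $\eta/\zeta^2$. It therefore has an eigenvalue of modulus at most $2\eta/\zeta^2$. Let $\xi$ be a corresponding unit eigenvector. Since $(Q/t)'=V/t^2$, it follows from \eqref{eq:V} that
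\[ |\xi^*Q(x)\xi|=O\bigl(\zeta^{-2}m^2\eta^{1/5}\bigr)\quad\text{ for }x\in I_0. \]
However, $\sum_k\xi^*B_k\xi=1$, so Lemma~\ref{lem:scalar} with $h=\zeta/(12\alpha m)$ shows that $|\xi^*Q(x)\xi|\geq\bigl(\frac{\zeta}{96\alpha m}\bigr)^\alpha$ at some point of $I_0$. As $m\geq2$, comparing the two estimates gives $\eta\geq m^{-\gamma}$.
\end{proof}

\begin{prop}\label{prop:goodPoint}
Let $\delta=5/\log m$. If $m$ is large in terms of $\alpha$, then for every $s\in\R$ there is a point $z\in\C$ with $|z-s|\leq(10\alpha+2)\delta$ and $d(z)\leq\sqrt m$.
\end{prop}
\begin{proof}
We apply Proposition~\ref{prop:key} with two densities. The first is uniform on $[-\pi,\pi]$, so that $\omega(k)=0$ for $k\neq0$. Since $\Phi'\leq2m$, it gives for every $s'\in\R$ a point $z$ with
\begin{equation}\label{eq:circle}
|\Re z-s'|\leq1/m,\qquad|\Im z|\leq\pi,\qquad d(z)=O(\log m).
\end{equation}

For the second, put $L=\lceil\gamma\log m\rceil$ and $a=\delta/(2L)$, and let $\nu$ be the $2L$-fold convolution of the uniform density on $[-a,a]$. It is even, unimodal, supported on $[-\delta,\delta]$ and bounded by $1/(2a)$. At least half of its mass lies outside $[-a/2,a/2]$, so $\nu\geq1/(4\delta)$ on that interval. Also $\omega(k)=\bigl(\frac{\sin ak}{ak}\bigr)^{2L}\geq0$, so the proposition applies for large $m$. Put $W=e/a$. Pairs with $|j-k|\geq W$ contribute at most $e^{-2L}\leq m^{-\gamma}/3$ to the sum. Thus for every $s'\in\R$, one of the following holds:
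\begin{enumerate}
\item there is a point $z$ with $|z-s'|\leq2\delta$ and $d(z)=O(\log m)$, or
\item there are $j,k$ with $\sigma_j\neq\sigma_k$, $|j-k|<W$ and $\mu_{jk}(s')\geq m^{-\gamma}/\bigl(3(m+1)^2\bigr)$.
\end{enumerate}
In case (2), some $\beta_b$ lies between $j$ and $k$, and we say that $s'$ has \emph{type} $b$. Then $|j+k-2\beta_b|\leq W$, and keeping only the term $(j,k)$ in the definition of $\Phi$ gives
\begin{equation}\label{eq:type}
\Phi(x)-2\beta_bx\ \geq\ \Phi(s')-2\beta_bs'-W|x-s'|-O(\log m)\quad\text{ for all }x\in\R.
\end{equation}

Consider the $\alpha+1$ points $s,\,s+10\delta,\,\dots,\,s+10\alpha\delta$. If (1) holds for one of them, we are done. Otherwise two of them, $s_1<s_2$, have the same type $b$. The convex function $\Phi(x)-2\beta_bx$ attains its maximum over $[s_1,s_2]$ at an endpoint. We apply \eqref{eq:type} at that endpoint and use $W\delta=O(\log m)$. This gives a real affine function $\ell$ with
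\[ \ell(x)-O(\log m)\leq\Phi(x)\leq\ell(x)\quad\text{ for }s_1\leq x\leq s_2. \]
The entire function $f(z)=F(z)e^{-\ell(z)}$ has modulus at most $1$ on the strip $s_1\leq\Re z\leq s_2$. By \eqref{eq:circle} with $s'=(s_1+s_2)/2$, there is a point $z_0$ with $|\Re z_0-s'|\leq\delta$, $|\Im z_0|\leq\pi$ and $-\log|f(z_0)|=O(\log m)$.

It remains to move from $z_0$ to the real axis. For $z$ on the vertical line through $z_0$, let $f^*(z)$ be the maximum of $|f|$ on the disk of radius $\delta$ about $z$. The concentric disk of radius $4\delta$ lies in the strip. By Hadamard's three circles theorem, $|f|\leq f^*(z)^{1/2}$ on the disk of radius $2\delta$. So $f^*(z)\geq f^*(z')^2$ for any two points of the line with $|z-z'|\leq\delta$. After at most $\pi/\delta+1$ such steps we obtain
\[ -\log f^*(\Re z_0)=O\bigl(2^{\pi/\delta}\log m\bigr)=O\bigl(m^{0.44}\bigr). \]
Since $d\leq-\log|f|$ on the strip, some point within distance $\delta$ of $\Re z_0$ has deficiency at most $\sqrt m$.
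\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twoUpper}]
The positive eigenvalues of $P$ correspond, with multiplicities, to the real zeros of $F$. There are at most $2m$ of them, so we may assume that $m$ is large. Let $\delta=5/\log m$ and $R=(10\alpha+3)\delta$.

Given $s\in\R$, take $z$ from Proposition~\ref{prop:goodPoint} and let $\ell$ be the affine function tangent to $\Phi$ at $\Re z$. The closed disk of radius $R$ about $z$ contains $[s,s+\delta]$. The function $\log|Fe^{-\ell}|$ equals $-d(z)$ at $z$. By convexity of $\Phi$, it is at most $2R\bigl(\Phi'(s+3R)-\Phi'(s-3R)\bigr)$ on the disk of radius $2R$. Jensen's formula bounds the number of zeros of $F$ in $[s,s+\delta]$ by
\[ \frac{\sqrt m+2R\bigl(\Phi'(s+3R)-\Phi'(s-3R)\bigr)}{\log2}. \]
By Theorem~\ref{thm:cluster}, the real zeros of $F$ lie in $2\alpha$ intervals of length $2\log\kappa$. They are thus covered by $O(1/\delta)$ intervals $[s,s+\delta]$ with $s\in\delta\Z$. Each real number belongs to $O(1)$ of the corresponding intervals $[s-3R,s+3R]$, and $\Phi'$ increases by at most $2m$ in total. The number of real zeros is therefore $O(\sqrt m/\delta+\delta m)=O(m/\log m)$.
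\end{proof}

\section{Discussion and open problems}\label{sec:questions}

The gap between sizes two and three is already visible for infinite series. Setting $\psi=0$ in \eqref{eq:M} gives an admissible series of size three whose determinant vanishes on an annulus. For an admissible series $M$ of size two, integrating the first inequality of Lemma~\ref{lem:lorentz} over a circle in the annulus of convergence gives
\[ 0<\sum_k r^{2k}\det M_k\leq\frac1{2\pi}\int_{-\pi}^{\pi}|\det M(re^{iy})|\,dy, \]
so this cannot happen.

The constant produced by Lemma~\ref{lem:border} is extremely small, and we have made no effort to improve it.

\begin{question}
What is $\limsup_{m\to\infty}Z(n,m,2)/(nm)$ for $n\geq3$? Does it tend to $1$ as $n$ grows?
\end{question}

The constant in Theorem~\ref{thm:twoUpper} must grow with $\alpha$, since $Z(2,m,m)=2m$.

\begin{question}
What is the order of $Z(2,m,\alpha)$ when $\alpha$ grows with $m$?
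\end{question}

Finally, the bound \eqref{eq:conj} holds for $m\leq3$ by \cite{CP} and fails for $m=8$ by Example~\ref{ex:eight}.

\begin{question}
What is the least degree of a signed matrix polynomial with more than $n\alpha$ positive eigenvalues?
\end{question}

\end{document}
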